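\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\title{Recovering a Stationary Process from Its Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary process on a finite alphabet, together with one matrix for each letter, has a top Lyapunov exponent. We ask whether this exponent, as a function of matrices of one fixed size, determines the law of the process. We prove that it does, for a size which depends neither on the process nor on the alphabet. For totally ergodic processes $3\times3$ matrices suffice, and $2\times2$ matrices do not. The proof sends the matrices to infinity so that their product cuts the sample into pieces and counts them. It rests on a rigidity property of Jacobi matrices at infinite coupling. It follows that a geodesic current on a free group is determined by its lengths in representations of a fixed dimension.
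\end{abstract}

\section{Introduction}

\subsection{Matrix products driven by a stationary process}

Let $\cA=\{1,\dots,\kappa\}$ and let $\mu$ be a shift-invariant probability measure on $\cA^{\mathbb Z}$. Given $M=(M_a)_{a\in\cA}\in\GL_d(\mathbb R)^{\cA}$ and a word $w=w_1\cdots w_n$, write $M(w)=M_{w_n}\cdots M_{w_1}$. The \textit{top Lyapunov exponent} of Furstenberg and Kesten \cite{FK} is
\begin{equation}\label{eq:L}
L_\mu(M)\triangleq\lim_{n\to\infty}\frac1n\int\log\|M(x_1\cdots x_n)\|\,\mathrm d\mu(x).
\end{equation}
We study the inverse problem: for a fixed $d$, does the function $L_\mu$ determine $\mu$?

Fixing $d$ is what makes the problem difficult. Large matrices can store the last few letters that were read. With $d$ fixed, a function of $\kappa d^2$ variables has to encode the frequencies of all words. There are exponentially many words of length $n$, and only polynomially many Taylor coefficients of order $n$.

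The question has a history for periodic orbits, where $L_\mu$ is a normalized logarithm of a spectral radius. Horowitz \cite{Ho} found arbitrarily large families of non-conjugate elements of a free group with the same trace in every $\mathrm{SL}_2$-representation. Lawton, Louder and McReynolds \cite{LLM} separated conjugacy classes in a dimension which grows with the length, and conjectured that no fixed dimension separates them by traces. See also \cite[Problem 10.9]{Ka26}, and \cite{DK} for linear relations among trace functions. For random walks, Deroin and Dujardin \cite{DD} studied the exponent as a plurisubharmonic function of a representation into $\mathrm{PSL}_2(\mathbb C)$. They showed that the support of the resulting bifurcation current does not depend on the walk. We have found neither a statement of the inverse problem for general measures nor a result on it in the literature.

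The present article solves it for all stationary processes, and finds the least possible size for totally ergodic ones. Recall that $\mu$ is \textit{totally ergodic} if it is ergodic for every positive power of the shift, as is the case when $\mu$ is weakly mixing.

\begin{thm}\label{thm:main}
Let $\mu,\nu$ be shift-invariant probability measures on $\cA^{\mathbb Z}$ such that $L_\mu=L_\nu$ on $\GL_d(\mathbb R)^{\cA}$.

(1) (arbitrary processes) If $d\geqslant768$, then $\mu=\nu$.

(2) (small matrices) If $d\geqslant5$ and $\mu$ is ergodic and not carried by a periodic orbit, then $\mu=\nu$. The same holds if $d\geqslant3$ and $\mu$ is totally ergodic. For $d=2$ and $\kappa\geqslant2$, the conclusion can fail even when both measures are mixing.
\end{thm}

\begin{rem}
Nothing beyond invariance is assumed of $\nu$ in part (2). We have not tried to optimize the number $768$.
\end{rem}

The proof has two ingredients. The first is a degenerating family of matrices whose product cuts a long word into pieces, and counts the pieces equal to any prescribed word. The second is a rule for where to cut. It is supplied by the eigenvalues of a Jacobi matrix whose potential is a large multiple of the word.

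Several tools have well-known antecedents. Non-Archimedean exponents arise as limits of Lyapunov exponents in the work of Dujardin and Favre \cite{DF}. In the simplest case our cuts are a discrete form of the extrema of Neveu and Pitman \cite{NP}. The exchange argument we use for them is of the type familiar from valuated matroids \cite{DW}, and words are encoded by triangular matrices as in Paterson \cite{Pa}. Section 4 uses a non-Archimedean form of the Thouless formula, in the way Craig and Simon \cite{CS} use the classical one. Proposition \ref{prop:rigid} is an analogue of Kotani's theorem on potentials with finitely many values \cite{Ko}.

Section 2 replaces norms by degrees, and Section 3 constructs the cutting device. The two parts of Theorem \ref{thm:main} are proved in Sections 4 and 5. Section 6 gives applications to currents, and Section 7 lists some remaining questions.

\section{Notions on words and degrees}

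For a sequence $x$ and $i<j$, we write $x(i,j]=x_{i+1}\cdots x_j$ and $x(i,j)=x_{i+1}\cdots x_{j-1}$. We put $\mu[w]=\mu\{x:x(0,|w|]=w\}$, and call $w$ \textit{admissible} for $\mu$ if $\mu[w]>0$. The letter $C$ denotes constants independent of $x$ and of the length $n$.

A sequence $x_1x_2\cdots$ is \textit{regular} if there is an ergodic measure $\omega$ such that each word $w$ occurs in it with frequency $\omega[w]$, and all its prefixes are admissible for $\omega$. The regular sequences form a Borel set of full measure for every invariant measure \cite{Ox}.

Let $\mathbb A$ be the field of real algebraic numbers.

\begin{defn}
A \textit{Laurent system} of size $d$ is a family $M=(M_a)_{a\in\cA}$ in $\GL_d(\mathbb A[z_1^{\pm1},\dots,z_m^{\pm1}])$, together with real weights $\alpha_1,\dots,\alpha_m$ for the variables. The \textit{degree} of a Laurent polynomial, or of a matrix of them, is the largest value of $\langle\alpha,k\rangle$ over the monomials $z^k$ occurring in it. We set
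\[
\Lambda_\mu(M)\triangleq\lim_{n\to\infty}\frac1n\int\deg M(x(0,n])\,\mathrm d\mu .
\]
We write $\mu\sim_d\nu$ if $\Lambda_\mu=\Lambda_\nu$ on all Laurent systems of size at most $d$.
\end{defn}

By subadditivity, the limit exists and is also the infimum over $n$. The hypothesis of Theorem \ref{thm:main} will be used only through the following fact.

\begin{prop}\label{prop:degree}
If $L_\mu=L_\nu$ on $\GL_d(\mathbb R)^{\cA}$, then $\mu\sim_d\nu$.
\end{prop}

\begin{proof}
Adding a sufficiently small scalar diagonal block does not change (\ref{eq:L}), so $L_\mu=L_\nu$ in all smaller sizes too.

Let $M$ be a Laurent system and $|w|=n$. The entries of $M(w)$ have exponents of size $O(n)$ and coefficients in a fixed number field. After multiplication by the $n$-th power of a fixed integer, the coefficients are algebraic integers whose conjugates are at most $C^n$ in modulus. Taking norms, we see that every non-zero coefficient has modulus $\mathrm e^{O(n)}$.

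There is $C_0$ such that $\int_1^2\log|t-\zeta|\,\mathrm dt\geqslant\log(1+|\zeta|)-C_0$ for all $\zeta\in\mathbb C$. Factoring a polynomial $f$ with at most $N$ roots, we obtain $\int_1^2\log|f|\geqslant\log|f_k|-C_0N$ for each coefficient $f_k$. Substitute $z_j=t_j\mathrm e^{R\alpha_j}$ with $R>0$, and apply this in one variable after another. Together with the trivial upper bound, this gives
\[
\int_{[1,2]^m}\log\|M(w)\|\,\mathrm dt=R\deg M(w)+O(n)
\]
uniformly in $R$. By dominated convergence, $\int_{[1,2]^m}L_\mu(M)\,\mathrm dt=R\Lambda_\mu(M)+O(1)$. Now let $R\to\infty$.
\end{proof}

\section{Cutting a word and reading the pieces}

\subsection{The optimal cutting}

\begin{defn}
A \textit{gauge} of size $e$ is a Laurent system $T$ of size $e$, with a column $\xi$ and a row $\varphi$ over $\mathbb A$, such that
\[
P(i,j)\triangleq\varphi\,T(x(i,j])\,\xi,\qquad\ell(i,j)\triangleq\deg P(i,j)
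\]
satisfy the following conditions for every sequence $x$.

(G1) $\ell(i,j)\in\frac12\mathbb Z$ and $\deg T(x(i,j])\leqslant\ell(i,j)+C$.

(G2) For $i<i'<j'<j$, the maximum of the three numbers
\[
\ell(i,j)+\ell(i',j'),\qquad\ell(i,j')+\ell(i',j),\qquad\ell(i,i')+\ell(j',j)
\]
is attained at least twice.
\end{defn}

For example, fix a letter $a$ and a variable $y$ of weight $1$. Let $T_a=y$, and $T_b=1$ for $b\neq a$. This is a gauge of size one, for which $\ell(i,j)$ is the number of $a$'s in $x(i,j]$.

A \textit{cutting} $\sigma$ of $x(0,n]$ is a family of $q\geqslant0$ \textit{intervals} $(i_t,j_t)$ with integer endpoints
\[
1\leqslant i_1<j_1\leqslant i_2<j_2\leqslant\dots<j_q\leqslant n.
\]
The stretches before, between and after the intervals are its \textit{gaps}. We identify $\sigma$ with its set of \textit{walls}, namely the entries $i_t+\frac12$ and the exits $j_t$. Entries and exits alternate, and an entry of one cutting is never an exit of another.

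Fix a gauge and real parameters $\theta>0$ and $\Gamma$. Throughout, $1,\theta,\Gamma$ are taken linearly independent over $\mathbb Q$. The \textit{gain} of $\sigma$ is
\[
H(\sigma)\triangleq\sum_{t=1}^q\big(\ell(i_t,j_t)-\theta(j_t-i_t)-\Gamma\big).
\]

\begin{lem}\label{lem:stable}
The gain has a unique maximizer $\sigma^*$. For each $R\geqslant1$ there is $c=c(\theta,\Gamma,R)>0$ such that every cutting $\sigma$ satisfies
\[
|\sigma\triangle\sigma^*|\leqslant\frac{4n}R+\frac4c\big(H(\sigma^*)-H(\sigma)\big).
\]
\end{lem}

\begin{proof}
Let $\sigma^*$ be a maximizer and $\sigma\neq\sigma^*$. Let $a<b$ be the first two walls in $\sigma\triangle\sigma^*$. Just after $b$, the two cuttings are both in an interval or both in a gap. We may therefore exchange their tails, obtaining the cuttings $\sigma'=\sigma\triangle\{a,b\}$ and $\sigma''=\sigma^*\triangle\{a,b\}$.

\textbf{Case 1:} $H(\sigma')+H(\sigma'')\geqslant H(\sigma)+H(\sigma^*)$. Then
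\[
H(\sigma')-H(\sigma)\geqslant H(\sigma^*)-H(\sigma'')\geqslant0.
\]
The cutting $\sigma''$ arises from $\sigma^*$ by moving one wall, or by adding or deleting two. Hence $H(\sigma^*)-H(\sigma'')\in\frac12\mathbb Z+k\theta+k'\Gamma$ for integers $(k,k')\neq(0,0)$ with $|k|\leqslant b-a+1$ and $|k'|\leqslant1$. This number is thus positive, and it is at least some $c(\theta,\Gamma,R)\in(0,2\theta]$ when $b-a\leqslant R$. We replace $\sigma$ by $\sigma'$, which agrees with $\sigma^*$ up to and including $b$.

\textbf{Case 2:} the inequality fails. Then just after $b$ we are in intervals $(i,j)$ of $\sigma^*$ and $(i',j')$ of $\sigma$ with
\[
\ell(i,j')+\ell(i',j)<\ell(i,j)+\ell(i',j').
\]
The four endpoints are distinct. Order them as $i_-<i_+<j_-<j_+$, so that $b=i_++\frac12$. By (G2),
\[
\ell(i_-,i_+)+\ell(j_-,j_+)=\ell(i,j)+\ell(i',j').
\]
Delete $(i,j')$ from $\sigma'$ and $(i',j)$ from $\sigma''$. Give $(i_-,i_+)$ to the cutting whose deleted interval began at $i_-$, and $(j_-,j_+)$ to the one whose deleted interval ended at $j_+$. Call the results $\tau'$ and $\tau''$. The total length of the intervals has dropped by $2(j_--i_+)$, so
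\[
H(\tau')+H(\tau'')\geqslant H(\sigma)+H(\sigma^*)+2\theta.
\]
Consequently $H(\tau')\geqslant H(\sigma)+2\theta$. We replace $\sigma$ by $\tau'$, which agrees with $\sigma^*$ before $i_+\geqslant a$.

In both cases the gain strictly increases, at most four walls change, and the first disagreement with $\sigma^*$ does not move to the left. Iteration must end at $\sigma^*$, which proves uniqueness. Each step either increases the gain by at least $c$, or lengthens the initial stretch of agreement by more than $R$. The estimate follows.
\end{proof}

\subsection{Counting the pieces}

A \textit{block} of $\sigma$ is a word $x(i_t,i_{t+1}]$, and a \textit{$k$-window} is a word $x(i_t,i_{t+k}]$.

\begin{prop}\label{prop:read}
Fix a gauge of size $e$, parameters $\theta,\Gamma$ and a word $g$. Define $F$ and $d$ in one of the following ways:

(a) $F(\sigma)=\#\{t:x(i_t,j_t]=g\}$ and $d=2e+1$;

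(b) $F(\sigma)=\#\{t:x(j_t,i_{t+1}]=g\}$ and $d=e+2$;

(c) $F(\sigma)=\#\{t:x(i_t,i_{t+k}]=g\}$ and $d=(e+1)2^k$.

\noindent If $\mu\sim_d\nu$, then $\int F(\sigma^*)\,\mathrm d\mu-\int F(\sigma^*)\,\mathrm d\nu=o(n)$.
\end{prop}

\begin{proof}
Let $h(u)$ be the integer whose digits in base $\kappa+1$ are the letters of $u$. No letter is zero, so $h$ is injective. With a new variable $z$, put
\[
K_a=\begin{pmatrix}\kappa+1&a\\0&1\end{pmatrix},\qquad
\iota=\begin{pmatrix}0\\1\end{pmatrix},\qquad
\pi=\big(1,\ z-h(g)\big).
\]
Then $\pi K(u)\iota=z+h(u)-h(g)$. In the three cases, take $(B_a,B'_a,U,V)$ to be respectively
\[
(K_a,1,\iota,\pi),\qquad(1,K_a,\pi,\iota),\qquad(K_a^{\otimes k},K_a^{\otimes k},U_k,I),
\]
where $U_k(v_1\otimes\dots\otimes v_k)=v_2\otimes\dots\otimes v_k\otimes\iota\pi v_1$. Consider the Laurent system of size $d$
\[
M_a=\begin{pmatrix}I&t_2^{-1}\xi\otimes U\\0&I\end{pmatrix}
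\begin{pmatrix}I&0\\\varphi\otimes V&I\end{pmatrix}
\begin{pmatrix}t_1^{-1}T_a\otimes B_a&0\\0&B'_a\end{pmatrix},
\]
in which the new variables $t_1,t_2,z$ have weights $\theta,\Gamma,-\eta$, with $0\leqslant\eta\leqslant1$. From right to left, the three factors read a letter, allow an exit, and allow an entry. The lower right block of $M(x(0,n])$ is therefore
\begin{equation}\label{eq:sum}
\sum_\sigma Q_\sigma(z)\prod_{(i,j)\in\sigma}t_1^{-(j-i)}t_2^{-1}P(i,j),
\end{equation}
where $Q_\sigma$ is the corresponding ordered product of the matrices $B_a,B'_a,U,V$.

Each piece $u$ examined by $F$ contributes the scalar factor $z+h(u)-h(g)$ to $Q_\sigma$. In case (c), this is because each tensor factor meets $\iota\pi$ at every $k$-th entry. What remains is a non-zero matrix polynomial of bounded degree in $z$. Thus $\deg Q_\sigma=-\eta F(\sigma)+O(1)$.

As $\sigma^*$ is the unique maximizer, a top-degree monomial of its scalar product in (\ref{eq:sum}) occurs for no other $\sigma$. This gives the first inequality in
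\[
H(\sigma^*)-\eta F(\sigma^*)-C\leqslant\deg M(x(0,n])\leqslant\max_\sigma\big(H(\sigma)-\eta F(\sigma)\big)+C.
\]
The second is clear for the lower right block. The other blocks are similar sums in which the first or last interval is left open. By (G1), closing or deleting such an interval costs only a constant in the upper bound.

Finally, $|F(\sigma)-F(\sigma^*)|\leqslant C|\sigma\triangle\sigma^*|$. If $\eta>0$ is small enough in terms of $R$, Lemma \ref{lem:stable} therefore yields
\[
\deg M(x(0,n])=H(\sigma^*)-\eta F(\sigma^*)+O(\eta n/R+1),
\]
with a constant independent of $R$ and $\eta$. Subtract this from the same identity for $\eta=0$, and integrate against $\mu-\nu$. We obtain $\limsup_n\frac1n|\int F(\sigma^*)\,\mathrm d(\mu-\nu)|\leqslant C/R$, and $R$ is arbitrary.
\end{proof}

\section{First part of the main result: arbitrary processes}

\subsection{The Jacobi matrix of a word}

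Let $J_w$ be the tridiagonal matrix with diagonal $yw_1,\dots,yw_n$ and off-diagonal entries $1$. Put $p_w=\det(E-J_w)\in\mathbb Z[E,y]$, with $p_\emptyset=1$, and
\[
T_a=\begin{pmatrix}E-ya&-1\\1&0\end{pmatrix},\qquad
\xi=\begin{pmatrix}1\\0\end{pmatrix},\qquad\varphi=(0,1).
\]
The upper left entry of $T(w)$ is $p_w$. Its other non-zero entries are $\pm p_u$, where $u$ is $w$ without one or both end letters. In particular $P(i,j)=p_{x(i,j)}$. Since $\det T_a=1$, we have $P(i,j)=\det(v_i,v_j)$ for $v_i=T(x(0,i])^{-1}\xi$. The Pl\"ucker relation then reads
\begin{equation}\label{eq:plucker}
P(i,j')P(i',j)=P(i,j)P(i',j')+P(i,i')P(j',j),\qquad i<i'<j'<j.
\end{equation}

Let $\mathbb K=\mathbb A((1/y))$, with $\deg$ the degree in $y$, ordered so that $y$ is positive and infinitely large. By Rellich's theorem, the eigenvalues of an analytic one-parameter family of real symmetric matrices are analytic \cite[II.6]{Kato}. Applying it to $J_w/y$, we see that the roots of $p_w$ are real Laurent series in $1/y$ of degree $1$. Their coefficients are algebraic by the Newton--Puiseux theorem, so the roots lie in $\mathbb K$. They are distinct, as for any Jacobi matrix.

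A \textit{disc of level} $r\in\{0,1,2,\dots\}$ is a set
\[
D=\{E\in\mathbb K:\deg(E-c)\leqslant1-r\},\qquad c\in\mathbb A[y^{\pm1}],\quad\deg c\leqslant1.
\]
The discs form a rooted tree under inclusion. We write $D_0\supset\dots\supset D_r=D$ for the path from the root to $D$. Let $n_D(w)$ be the number of roots of $p_w$ in $D$, and $n_D(i,j)=n_D(x(i,j))$. A disc is order-convex, so Cauchy's interlacing theorem gives
\begin{equation}\label{eq:interlace}
|n_D(i,k)-n_D(i,j)-n_D(j,k)|\leqslant1,\qquad i<j<k.
\end{equation}
In particular, adding a letter at either end of a word changes $n_D$ by at most one. Moreover, if $n_D(w)\geqslant3$ and $w$ occurs $N$ times in $u$, then
\begin{equation}\label{eq:occ}
n_D(u)\geqslant N/(|w|+1).
\end{equation}
Indeed, we can select that many occurrences separated by at least one letter. Each contributes at least $3$, and costs at most $2$ in (\ref{eq:interlace}).

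Substitute $E=c+sy^{1-r}$, with $s$ an indeterminate, and denote the resulting degree in $y$ by $\deg_D$. Put $\ell_D(i,j)=\deg_DP(i,j)$. Factoring $P$ gives
\begin{equation}\label{eq:thouless}
\ell_D(i,j)=j-i-1-\sum_{t=1}^rn_{D_t}(i,j).
\end{equation}
The leading coefficient of $P(i,j)$ is a polynomial in $s$ of degree $n_D(i,j)$. Its roots correspond to children $D'$ of $D$, with multiplicities $n_{D'}(i,j)$.

\begin{lem}\label{lem:green}
Let $D$ have level $r$. For $i<j\leqslant i'<j'$,
\begin{equation}\label{eq:green}
\ell_D(i,j)+\ell_D(i',j')\leqslant\ell_D(i,j')+r-1.
\end{equation}
If $r\geqslant1$, then $\ell_D\geqslant1-r$. If $n_D(w)\geqslant2$, then $w$ has a factor $u$, possibly empty, with $\deg_Dp_u\geqslant r-1$.
\end{lem}

\begin{proof}
By Cramer's rule, $P(i,j)P(i',j')/P(i,j')$ is an entry of the resolvent $\sum_k\Pi_k/(E-E_k)$ of $J_{x(i,j')}$. The spectral projections $\Pi_k$ are bounded for real $y$, so they have degree at most $0$. Also $\deg_D(E-E_k)\geqslant1-r$. This proves (\ref{eq:green}). The lower bound follows by taking $j=i+1$ and $i'=j'-1$, since $P(i,i+1)=1$.

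For the last claim let $w=x(i,k)$. Expansion in principal minors gives
\[
\tfrac12\partial_E^2P(i,k)=\sum_{i<j<j'<k}P(i,j)P(j,j')P(j',k).
\]
Since $\partial_E=y^{r-1}\partial_s$ and $n_D(w)\geqslant2$, the left side has degree $\ell_D(i,k)+2(r-1)$. Some term on the right has at least this degree. For that term, (\ref{eq:green}) forces $\ell_D(j,j')\geqslant r-1$.
\end{proof}

Now let $r\geqslant1$. The \textit{gauge of $D$} is obtained by substituting $E=c+s$ in $T_a$, and giving $y$ and $s$ the weights $1$ and $\frac32-r$. It lies halfway between $D$ and its parent:
\begin{equation}\label{eq:half}
\ell=\ell_D+\tfrac12n_D=\ell_{D_{r-1}}-\tfrac12n_D.
\end{equation}
Condition (G1) follows from (\ref{eq:interlace}) and (\ref{eq:thouless}), and (G2) from (\ref{eq:plucker}). With this gauge we always take
\[
r-\tfrac32-\tfrac1{20}<\Gamma<r-\tfrac32.
\]

\begin{lem}\label{lem:shape}
For the gauge of $D$, the optimal cutting has the following properties.

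(i) Each of its intervals $(i,k)$ has $n_D(i,k)=0$.

(ii) If $1\leqslant i<j$ lie in the same gap, then $n_D(i,j)\leqslant2\theta(j-i)+4r$.

(iii) If $m+1$ consecutive intervals extend from $i$ to $j$, then
\[
\tfrac9{20}m\leqslant\tfrac12n_D(i,j)+\theta(j-i).
\]
\end{lem}

\begin{proof}
(i) The top-degree part of $P(i,k)$ is a single monomial, in which $s$ has exponent $n_D(i,k)$. If this exponent is positive, then $\partial_EP(i,k)=\sum_jP(i,j)P(j,k)$ has degree $\ell(i,k)+r-\frac32>\ell(i,k)+\Gamma$. Splitting the interval at a suitable $j$ would increase the gain.

(ii) Adding the interval $(i,j)$ cannot increase the gain. Hence
\[
1-r+\tfrac12n_D(i,j)\leqslant\ell(i,j)\leqslant\theta(j-i)+\Gamma.
\]

(iii) Use (i), (\ref{eq:half}), and (\ref{eq:green}) for $D_{r-1}$. They show that the sum of $\ell$ over these intervals is at most $\ell(i,j)+\frac12n_D(i,j)+m(r-2)$. Merging the intervals cannot increase the gain, so $m(\Gamma-r+2)\leqslant\frac12n_D(i,j)+\theta(j-i)$.
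\end{proof}

\subsection{Readable words}

We call $w$ \textit{readable} if $n_D(w)=3$ for some disc $D$ of positive level.

\begin{prop}\label{prop:readable}
If $\mu\sim_{768}\nu$, then $\mu[w]=\nu[w]$ for every readable word $w$.
\end{prop}

\begin{proof}
Let $n_D(w)=3$, and use the gauge of $D$ with $\theta<1/(5|w|)$. The constants below do not depend on $\theta$ or $R$.

By (\ref{eq:interlace}), every factor of $w$ has $n_D\leqslant5$. If $m+1$ intervals of $\sigma^*$ lie within an occurrence of $w$, Lemma \ref{lem:shape}(iii) gives $\frac9{20}m<\frac52+\frac15$, so $m\leqslant5$. The occurrence is thus divided by at most seven block boundaries, and meets at most eight blocks.

Suppose that it meets exactly $b$ blocks and lies between $i_8$ and $i_{q-7}$. It then belongs to $9-b$ of the $8$-windows and to $8-b$ of the $7$-windows. The difference of the two counts is one.

Next, by (\ref{eq:occ}) and Lemma \ref{lem:shape}(i),(ii), a stretch of length $N$ with at most twenty walls contains at most $C(1+\theta N)$ occurrences of $w$. This bounds the occurrences near the two ends of $x(0,n]$ by $C(1+\theta n)$. For $k\leqslant8$, the $k$-windows longer than $R$ number at most $8n/R$ and have total length at most $8n$. They account for at most $C(n/R+\theta n)$ occurrences.

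Let $N_w(u)$ be the number of occurrences of $w$ in $u$, and let $F_{k,g}$ count the $k$-windows equal to $g$. We have shown that
\[
N_w(x(0,n])=\sum_{|g|\leqslant R}N_w(g)\big(F_{8,g}(\sigma^*)-F_{7,g}(\sigma^*)\big)+O(1+n/R+\theta n).
\]
Since $3\cdot2^8=768$, Proposition \ref{prop:read}(c) gives $|\mu[w]-\nu[w]|\leqslant C(1/R+\theta)$. Let $R\to\infty$ and $\theta\to0$.
\end{proof}

\subsection{Readable prefixes separate regular sequences}

Let $x$ be regular, with ergodic measure $\omega$. By (\ref{eq:interlace}), $n_D(0,n)$ differs from $\frac1R\sum_{i<n}n_D(i,i+R)$ by $O(n/R+R)$. Hence the limits
\begin{equation}\label{eq:mass}
m(D)\triangleq\lim_{n\to\infty}\frac{n_D(0,n)}n,\qquad
\lambda(D)\triangleq\lim_{n\to\infty}\frac{\ell_D(0,n)}n=1-\sum_{t=1}^rm(D_t)
\end{equation}
exist and depend only on $\omega$. Lemma \ref{lem:green} gives $\lambda(D)\geqslant0$. We call $D$ \textit{heavy} if $m(D)>0$. A \textit{leaf} is a heavy disc without a heavy child.

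\begin{lem}\label{lem:mass}
Let $D$ have level $r$. If $\lambda(D)=0$, then $\deg_DT(u)\leqslant r-1$ for every admissible $u$. If $\lambda(D)>0$, then $m(D)$ is the sum of $m(D')$ over the children $D'$ of $D$.
\end{lem}

\begin{proof}
Suppose that an admissible $u$ has $\deg_Dp_u\geqslant r$. By (\ref{eq:green}), the stretch spanned by $N$ separated occurrences of $u$ has $\ell_D\geqslant N+r-1$. Hence $\lambda(D)>0$. This proves the first claim, in view of the form of the entries of $T(u)$.

Conversely, if $\lambda(D)>0$, such a word $u$ exists. Let $x(a_t,b_t)$, $t\geqslant1$, be its successive occurrences. When $x(i',j')=u$, the last term of (\ref{eq:plucker}) has smaller degree than the preceding one, by (\ref{eq:green}). Comparing the roots of the leading coefficients, we obtain $n_{D'}(i,j)\leqslant n_{D'}(i,j')+n_{D'}(i',j)$ for each child $D'$. By induction,
\[
n_{D'}(a_1,b_N)\leqslant\sum_{t<N}n_{D'}(a_t,b_{t+1}).
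\]
Only finitely many children contain a root belonging to a word of length at most $R$. The roots of $P(a_1,b_N)$ in the remaining children number at most the sum of those $b_{t+1}-a_t$ which exceed $R$. For $\omega$-almost every $x$, the ergodic theorem shows that the limit of this sum divided by $b_N$ tends to zero as $R\to\infty$. Thus $m(D)\leqslant\sum m(D')$. The reverse inequality is clear.
\end{proof}

The following rigidity statement is the main point of this section.

\begin{prop}\label{prop:rigid}
Let $x,x'$ be regular sequences with the same finite set of heavy discs. Suppose that they have a common prefix $v$ which contains, for each leaf $D$, a factor with $n_D\geqslant2$. Then $x=x'$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:mass}, every leaf has $\lambda=0$ for both sequences, and hence has positive level. By (\ref{eq:mass}), every other heavy disc has $\lambda>0$, so it passes all its mass to its children. Denote the leaves by $D^1,\dots,D^N$, with centres $c_i$, levels $r_i$, and masses $m_i$ for $x$. They are disjoint. The mass of any heavy disc is the total mass of the leaves inside it, and $\sum m_i=1$.

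Since $v$ recurs, there are arbitrarily long words $g,g'$, beginning with $v$, such that $gv$ is a prefix of $x$ and $g'v$ is a prefix of $x'$. It suffices to prove that $gg'=g'g$. Consider the polynomials
\[
f=\tr T(gg'),\qquad f'=\tr\big(T(gg')^{-1}T(g'g)\big)
\]
in $\mathbb Z[E,y]$.

\textbf{Step 1.} \textit{For each leaf $D$, we have $\deg_Df\leqslant0$ and $\deg_Df'\leqslant0$.}

Let $\rho=r-1$, where $r$ is the level of $D$. By Lemma \ref{lem:mass}, $\deg_DT\leqslant\rho$ on all factors of $x$ and $x'$. By Lemma \ref{lem:green}, equality holds for some factor $u$ of $v$, say with $v_0u$ a prefix of $v$. Put $A=T(u)$ and $B=T(v_0)T(g)T(v_0)^{-1}$. Writing $g=v_0uw$, we find
\[
B=T(uwv_0),\quad AB=T(uwv_0u),\quad BA^{-1}=T(wv_0),\quad ABA^{-1}=T(wv_0u).
\]
All four words are factors of $gv$, so these matrices have degree at most $\rho$.

Take the Smith form $A=k_1\,\mathrm{diag}(y^\rho,y^{-\rho})\,k_2$, where $k_1^{\pm1}$ and $k_2^{\pm1}$ have degree $0$. The four bounds show that the entries of $k_2Bk_2^{-1}$ have degrees at most
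\[
\begin{pmatrix}0&-\rho\\\rho&0\end{pmatrix}.
\]
The same holds with $g'$ in place of $g$. The matrices of determinant one obeying these bounds form a group, whose traces have degree at most $0$. This proves the claim.

\textbf{Step 2.} \textit{We have $f'=2$ identically.}

For a complex Puiseux series $E$ in $1/y$, define
\[
\Phi(E)=\sum_im_i\max\{\deg(E-c_i),\,1-r_i\}.
\]
If $\deg(E-c_i)\leqslant1-r_i$ for some $i$, then (\ref{eq:mass}) gives $\Phi(E)=\Phi(c_i)=\lambda(D^i)=0$. Otherwise, choose $i$ minimizing $\deg(E-c_i)$. Then $\deg(c_i-c_j)\leqslant\deg(E-c_j)$ for all $j$, and hence $\Phi(E)>\Phi(c_i)=0$.

Fix $\gamma\in\mathbb C$. The polynomial $f-\gamma$ is monic in $E$, and we denote its roots by $E_k$. By Step 1,
\[
\sum_k\Phi(E_k)=\sum_im_i\deg_{D^i}(f-\gamma)\leqslant0.
\]
Each $E_k$ therefore satisfies $\deg(E_k-c_i)\leqslant1-r_i$ for some $i$. Step 1 now gives $\deg f'(E_k,y)\leqslant0$.

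The coefficients of $\prod_k(Z-f'(E_k,y))$ are thus polynomials in $y$ of degree at most $0$, that is, constants. At $y=0$ all the $T_a$ coincide and $f'=2$. So this product is a power of $Z-2$, and $f'=2$ on the curve $\{f=\gamma\}\subset\mathbb C^2$. As $\gamma$ is arbitrary, the claim follows.

\textbf{Step 3.} Suppose that $gg'\neq g'g$. The two words have the same letter counts, so they differ in at least two places. After removing their longest common prefix and suffix, they read $aub$ and $a'u'b'$, with letters $a\neq a'$ and $b\neq b'$. A direct computation gives
\[
f'=\tr\left[\begin{pmatrix}1&y(a-a')\\0&1\end{pmatrix}T(u)^{-1}
\begin{pmatrix}1&0\\y(b'-b)&1\end{pmatrix}T(u')\right].
\]
The term using both off-diagonal entries is $y^2(a-a')(b'-b)p_up_{u'}$, of total degree $2|u|+2$ in $(E,y)$. All other terms have smaller total degree. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
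We first show that two regular sequences $x,x'$ with the same readable prefixes are equal. This is obvious if there are infinitely many such prefixes, so assume that there are finitely many.

A disc $D$ of positive level is heavy for $x$ if and only if some prefix of $x$ has $n_D=3$. In one direction, $n_D$ tends to infinity along the prefixes in steps of at most one. The other direction follows from (\ref{eq:occ}). Hence $x$ and $x'$ have the same heavy discs. These are finite in number, because the roots of a word are distinct, so that only finitely many discs contain three of them. Proposition \ref{prop:rigid}, applied to the longest readable prefix, gives $x=x'$.

Let $\Psi$ send a one-sided sequence to its set of readable prefixes. Any two cylinders given by prefixes are nested or disjoint. By Propositions \ref{prop:degree} and \ref{prop:readable}, it follows that $\Psi$ has the same law under $\mu$ and $\nu$. The map $\Psi$ is Borel, and it is injective on a Borel set of full measure for both. An injective Borel map between standard Borel spaces sends Borel sets to Borel sets \cite[Section 15.A]{Ke}. So the one-sided marginals agree, and $\mu=\nu$ by invariance.
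\end{proof}

\section{The second part of the main result: small matrices}

When the cuts can be made rare, it is enough to read single intervals and gaps. We refer to both as \textit{pieces}.

\begin{lem}\label{lem:rare}
Let $\mu$ be ergodic and $\mu\sim_{2e+1}\nu$. Suppose that for each $\delta>0$ there are a gauge of size $e$ and parameters $\theta,\Gamma$ such that:

(i) the number $q$ of intervals of $\sigma^*$ satisfies $\limsup_n\frac1n\int q\,\mathrm d\mu\leqslant\delta$;

(ii) some $\mu$-admissible word never occurs within a piece of $\sigma^*$.

\noindent Then $\mu=\nu$.
\end{lem}

\begin{proof}
Fix a word $w$. Let $X_R$ count its occurrences within pieces of length at most $R$, other than the first and last gaps. By Proposition \ref{prop:read}(a),(b),
\[
\int X_R\,\mathrm d\mu=\int X_R\,\mathrm d\nu+o(n)\leqslant n\nu[w]+o(n).
\]
At most $2q|w|$ occurrences cross from one piece to another. By (ii) and ergodicity, the $\mu$-expected number of positions in pieces longer than $R$ is at most $\varepsilon_Rn$, where $\varepsilon_R\to0$ as $R\to\infty$. Hence $\nu[w]\geqslant\mu[w]-2\delta|w|-\varepsilon_R$.

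Letting $R\to\infty$ and then $\delta\to0$, we obtain $\nu[w]\geqslant\mu[w]$ for all $w$. Both measures have mass one, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
\textbf{Size five.} Let $\mu$ be ergodic and not periodic. If it had finitely many heavy discs, we could choose an admissible word $v$ as in Proposition \ref{prop:rigid}. Almost all one-sided sequences beginning with $v$ would then coincide, and $\mu$ would be periodic. So there are infinitely many heavy discs.

Since $\lambda\geqslant0$, a disc of mass at least $\delta$ has level at most $1/\delta$. There are at most $1/\delta$ such discs on each level. We can therefore find a disc $D$ with $m(D)$ positive and as small as we wish.

Use its gauge with $\theta<m(D)/2$. Lemma \ref{lem:shape}(iii), applied to all the intervals, gives $\limsup\frac1n\int q\,\mathrm d\mu\leqslant3m(D)$. A long typical word $u$ has $n_D(u)\sim m(D)|u|$. By (\ref{eq:interlace}) and Lemma \ref{lem:shape}(i),(ii), it occurs in no piece. Lemma \ref{lem:rare} applies with $e=2$.

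\textbf{Size three.} Let $\mu$ be totally ergodic. Systems of size one determine the letter frequencies, which settles the case of a constant sequence. Otherwise, choose a letter $a$ with $p=\mu[a]\in(0,1)$, and use the gauge which counts this letter. Write $|u|_a$ for the number of $a$'s in $u$.

We claim that the supremum $\Gamma_0$ of $|u|_a-p|u|$ over admissible words is not attained. Suppose that it is attained at $u$. Let $S$ be the shift, and put
\[
\Delta_j=|x(0,j]|_a-pj,\qquad f=\sup_{j\geqslant0}\Delta_j.
\]
Almost surely $0\leqslant f\leqslant\Gamma_0$ and $f\geqslant\Delta_1+f\circ S$. The two sides of the last inequality have the same integral, so they are equal almost surely. In particular $f\circ S-f\equiv p\pmod1$.

On the cylinder of $u$ we have $f=\Gamma_0$. Recurrence to this cylinder gives $kp\in\mathbb Z$ for some $k\geqslant1$. Then $\mathrm e^{2\pi\mathrm if}$ is $S^k$-invariant, hence constant. This forces $p\in\mathbb Z$, a contradiction.

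Given $\delta\in(0,1)$, we can consequently choose $\theta$ slightly larger than $p$, and $\Gamma>0$, with the following property. The quantity $|u|_a-\theta|u|$ exceeds $\Gamma$ for some admissible word $u_1$, but is less than $\Gamma$ for all admissible words of length at most $1/\delta$. Almost surely every interval of $\sigma^*$ is then longer than $1/\delta$, since otherwise deleting it would increase the gain. So $q\leqslant\delta n$.

The word $u_1$ cannot occur in the interior of a gap, since adding it as an interval would increase the gain. As $\theta>p$, some admissible $u_2$ has $|u_2|_a-\theta|u_2|<-\Gamma$. It cannot occur in the interior of an interval, since cutting it out would increase the gain. An admissible word containing both in its interior occurs in no piece. Lemma \ref{lem:rare} applies with $e=1$.

\textbf{Size two.} Let $\mu$ be the stationary concatenation of independent blocks, equal to $112122$ or $1121222$ with equal probabilities. It is a factor of an irreducible aperiodic finite Markov chain, so it is mixing. Let $\nu$ be its time reversal. Then $\mu[1211]=0<\nu[1211]$, while $L_\nu(M_1,M_2)=L_\mu(M_1^{\mathsf T},M_2^{\mathsf T})$.

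A pair of $2\times2$ matrices which is irreducible over $\mathbb C$ is determined up to conjugacy by its two traces, its two determinants and $\tr M_1M_2$. It is therefore conjugate to its transpose. For a reducible pair, the exponent of an ergodic measure is the larger of the two diagonal averages, which depend only on the letter frequencies. In both cases $L_\mu=L_\nu$.
\end{proof}

\section{Applications to bifurcation currents and geodesic currents}

Formula (\ref{eq:L}) also defines $L_\mu$, with values in $[-\infty,\infty)$, on the space of all families of complex $d\times d$ matrices. Taking $n=2^k$ exhibits it as a decreasing limit of plurisubharmonic functions. Following \cite{DD}, we call $\mathrm{dd}^cL_\mu$ the \textit{bifurcation current}.

\begin{cor}
Theorem \ref{thm:main} remains true if its hypothesis is replaced by $\mathrm{dd}^cL_\mu=\mathrm{dd}^cL_\nu$.
\end{cor}

\begin{proof}
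We have $L_\mu=L_\nu+f$ with $f$ pluriharmonic. Both exponents vanish at $(I,\dots,I)$ and are at most $\log\max_a\|M_a\|$. By the sub-mean inequality, the mean of $|f|$ over the sphere of radius $R$ about this point is $O(\log R)$. Hence $f$ is constant, and so it is zero.
\end{proof}

Now let $\cA$ consist of a basis of a finitely generated free group $\mathbb F$, together with the inverses. An oriented \textit{geodesic current} can be viewed as a finite shift-invariant measure $\mu$ on the reduced bi-infinite words \cite{Ka06}. Its \textit{length} in a representation $\rho$ is
\[
\lim_{n\to\infty}\frac1n\int\log\|\rho(x_1\cdots x_n)\|\,\mathrm d\mu.
\]
For the current of a conjugacy class, this is the logarithm of the spectral radius.

\begin{cor}
Two non-zero currents $\mu,\nu$ which have the same length in every representation $\mathbb F\to\GL_{1536}(\mathbb R)$ are equal. Dimension $10$ suffices if $\mu$ is ergodic and has no atoms. Dimension $6$ suffices if $\mu$ is totally ergodic.
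\end{cor}

\begin{proof}
Write the dimension as $2d$. Choose distinct rational lines in $\mathbb R^2$ indexed by $\cA$. Let $\Pi_a$ be the projection onto the line of $a$ along the line of $a^{-1}$, so that $\Pi(w)\neq0$ for reduced $w$. Given a Laurent system $M$ of size $d$ and a new variable $t$ of weight $\beta$, put
\[
N_a=t\,\Pi_a\otimes M_a+t^{-1}\Pi_{a^{-1}}\otimes M_{a^{-1}}^{-1}.
\]
Then $N_{a^{-1}}=N_a^{-1}$, so the transposes of the $N_a$ define representations of $\mathbb F$. The proof of Proposition \ref{prop:degree} gives $\Lambda_\mu(N)=\Lambda_\nu(N)$.

The coefficient of $t^{|w|}$ in $N(w)$ is $\Pi(w)\otimes M(w)$. Thus $\deg N(w)-\beta|w|\geqslant\deg M(w)$ for reduced $w$, with equality for fixed $w$ and large $\beta$. Since $\Lambda$ is an infimum over $n$, it follows that
\[
\Lambda_\mu(N)-\beta\,\mu(\cA^{\mathbb Z})\longrightarrow\Lambda_\mu(M)\qquad(\beta\to\infty).
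\]
The two currents therefore have the same total mass, and $\Lambda_\mu(M)=\Lambda_\nu(M)$. Smaller systems can be padded with a scalar block of very negative degree. After normalization we have $\mu\sim_d\nu$, which is all that Sections 4 and 5 use.
\end{proof}

\section{Further remarks and related problems}

(1) The least size which determines every stationary process lies between $3$ and $768$, and we do not know its value. The factor $2^8$ comes from reading eight blocks at once. Such windows are needed in our argument because a periodic sequence has only finitely many heavy discs.

(2) For matrices with positive entries, $L_\mu$ includes the asymptotic log-likelihoods of hidden Markov models. It is natural to ask whether these values alone determine $\mu$. Our proof relies on cancellation in the factor $z+h(u)-h(g)$, and does not answer this question.

(3) In size two, it would be interesting to describe all pairs with $L_\mu=L_\nu$. For periodic measures this contains the classification of positive words with equal $\mathrm{SL}_2$-traces. For fully supported Gibbs measures, one may hope that time reversal on a binary alphabet is the only ambiguity.

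\end{document}
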